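\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\title{\Large\textbf{Nearly maximal entanglement from two-qubit controlled phase gates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a generalized controlled phase gate built only from
two-qubit gates with random phases turns a product state of $m$ qubits
into a state of geometric entanglement $m-O(\log^2 m)$. The best previous
bound for products of two-qubit controlled phase gates was
$m-O(\sqrt m\log m)$. The new deficit is optimal up to one factor of
$\log m$, even among all diagonal gates. We also compare the construction
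with graph states and apply it to Ising spin systems.
\end{abstract}

\section{Introduction}

Diagonal gates are among the simplest sources of multipartite
entanglement. They commute, they arise from Ising interactions, and they
prepare the graph states used in measurement-based quantum computation
\cite{Hein}. Heydari \cite{Hey} applied an arbitrary diagonal gate, called
a generalized controlled phase gate, to $\ket{+}^{\otimes m}$. He showed
that the quadratic equations of the Segre variety decide whether the
output is entangled. Here we ask how far from this variety the output can
be, and how simple the gate can be. The distance is expressed by the
geometric measure of entanglement $E_g$ \cite{WG}, which lies between $0$
and $m$.

Haar random states have $E_g\ge m-O(\log m)$ \cite{GFE}, and so do states
drawn from designs whose order grows polynomially with $m$ \cite{Low}.
However, exact diagonal unitary designs of growing order need diagonal
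gates on a growing number of qubits \cite{NKM}. Two-qubit controlled phase
gates produce weighted graph states \cite{Dur}, whose entanglement across
a cut has been studied in, for example, \cite{Dur,Sus}. The best lower
bound on $E_g$ that we know for any family of such states is due to Ghosh,
Hangleiter and Helsen \cite{GHH}, who proved $E_g\ge m-O(\sqrt m\log m)$
for random graph states. For that ensemble a deficit polynomial in $m$ is
unavoidable \cite{GHH,Asc}.

We prove that the deficit drops to $O(\log^2m)$ when the phases are drawn
from the whole circle instead of $\{0,\pi\}$. Section \ref{wgs} recalls
weighted graph states and two elementary upper bounds. Section \ref{main}
contains the construction, the theorem and its proof. Section \ref{ex}
treats three qubits, graph states and spin Hamiltonians. As in
\cite{Low,GHH}, the proof combines a net of product states with a moment
bound. Our moments count pairs of $0/1$ matrices with equal Gram matrices.
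To count them we use the fact that an orthogonal matrix preserving much of
the cube is close in rank to a signed permutation, a phenomenon found by
Aaronson and Nguyen \cite{AN}. We prove the version that we need.

For a unit vector $\ket\Psi\in(\mathbb C^2)^{\otimes m}$, the geometric
measure is $E_g(\Psi)=-\log_2\max|\langle\Phi\ket\Psi|^2$, where $\Phi$
runs over unit product vectors. Below, $\log$ is the natural logarithm and
$c,C$ are positive absolute constants that may change from line to line.
We write $[m]=\{1,\dots,m\}$, $\one$ for the all-ones vector, and
$\|\cdot\|$ for the Euclidean or operator norm. Ranks are taken over
$\mathbb R$.

\section{Controlled phase gate and weighted graph state}\label{wgs}

Let $\ket+=(\ket0+\ket1)/\sqrt2$ and
$CZ(\varphi)=\mathrm{Diag}(1,1,1,e^{i\varphi})$. The state
\begin{equation}
CZ(\varphi)\ket+\otimes\ket+
=\tfrac12\left(\ket{00}+\ket{01}+\ket{10}+e^{i\varphi}\ket{11}\right)
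\end{equation}
has largest squared Schmidt coefficient $(1+|\cos(\varphi/2)|)/2$. For two
qubits, the usual gate $CZ=CZ(\pi)$ is therefore the best entangler. A
weighted graph state is obtained from $\ket+^{\otimes m}$ by applying a
gate $CZ(\varphi_{jk})$ along each edge $jk$ of a graph. It is a graph
state if all these phases equal $\pi$.

More generally, let a diagonal unitary have entries $\alpha_x$,
$x\in\{0,1\}^m$. Its output on $\ket+^{\otimes m}$ has $E_g=m-\log_2M$,
where
\begin{equation}\label{defM}
M=\max\Big|\sum_x\alpha_x\prod_{j=1}^m\xi_j(x_j)\Big|^2
\end{equation}
and the maximum is over unit vectors
$\xi_j=(\xi_j(0),\xi_j(1))\in\mathbb C^2$. The criterion of \cite{Hey}
decides whether $M<2^m$.

Two test states limit what can be achieved. First, take
$\xi_j=(\sqrt{1-1/m},\,e^{i\eta}\overline{\alpha_{e_j}}/\sqrt m)$, where
$e_j$ is the string with a single one in place $j$. The sum in
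(\ref{defM}) is then a polynomial in $e^{i\eta}$ with linear coefficient
$\sqrt m\,(1-1/m)^{(m-1)/2}\ge\sqrt{m/e}$. Hence every diagonal gate gives
\begin{equation}\label{up1}
E_g\le m-\log_2(m/e).
\end{equation}
Second, suppose that the graph of a weighted graph state has $r$ pairwise
nonadjacent vertices. Testing with $\ket+$ on these qubits and $\ket0$ on
the others gives the familiar vertex cover bound (compare \cite{Hein,GFE})
\begin{equation}\label{up2}
E_g\le m-r .
\end{equation}

\section{Nearly maximal controlled phase gate entangler for multi-qubit states}\label{main}

For phases $\varphi=(\varphi_{jk})_{1\le j\le k\le m}$, with the
convention $\varphi_{kj}=\varphi_{jk}$, define
\begin{equation}\label{gate}
\mathcal Z(\varphi)\ket x=\exp\Big(i\sum_{j\le k}\varphi_{jk}x_jx_k\Big)\ket x,
\qquad \ket{\Psi_\varphi}=\mathcal Z(\varphi)\ket+^{\otimes m}.
\end{equation}
This is the product of the commuting gates $CZ(\varphi_{jk})$, $j<k$, and
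of one-qubit gates with phases $\varphi_{jj}$. The latter do not affect
$E_g$ and are included to simplify the proof. Geometrically, the gates
(\ref{gate}) form a subtorus of dimension $m(m+1)/2$ in the
$2^m$-dimensional maximal torus of $U(2^m)$. Most of its points are nearly
maximal entanglers.

\begin{thm}\label{thm}
There is an absolute constant $C$ with the following property. Let
$m\ge2$, and let the phases $\varphi_{jk}$, $j\le k$, be independent and
uniform in $[0,2\pi)$. Then, with probability at least $1-e^{-\log^2m}$,
\begin{equation}
E_g(\Psi_\varphi)\ge m-C\log^2m .
\end{equation}
\end{thm}

The proof occupies the rest of this section. Lemmas \ref{int} and
\ref{rigid} concern orthogonal matrices and the cube. Lemmas \ref{kernel}
and \ref{coarse} give a coarse count of matrices with equal Gram matrices.
Proposition \ref{count} combines them into a moment bound, which we then
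apply to a suitable block of qubits.

We use two standard facts. The first is Odlyzko's bound \cite{Odl}. Let
$x$ have independent $0/1$ entries, each taking either value with
probability at least $p$. Then $x$ lies in a given affine subspace of
codimension $d$ with probability at most $(1-p)^d$, because some $d$
coordinates are determined by the others. For the second, let $x$ be
uniform on a discrete cube and let $x^a$ be $x$ with bit $a$ flipped. If
$\sum_a(h(x)-h(x^a))^2\le v$ for every $x$, then
\cite[Theorems 3.1 and 5.3]{BLM}
\begin{equation}\label{conc}
\mathrm{Var}\,h\le v/4,\qquad \Pb(h\le\Ex h-u)\le e^{-u^2/v}\quad(u\ge0).
\end{equation}

\begin{lem}\label{int}
Let $Q$ be a real matrix with $\|Q\|\le2$ and all entries at most $3/4$ in
absolute value. If $x$ is a uniform $0/1$ vector, then
$\Pb(Qx\text{ is integral})\le Ce^{-c\rank Q}$.
\end{lem}

\begin{proof}
Denote the probability by $P$, the rank by $\rho$, and the Frobenius norm
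of $Q$ by $\sigma$. We may assume $\sigma>0$. We give one bound for large
$\sigma$ and one for small $\sigma$.

Let $\Phi(u)=\sum_b\sin^2(\pi u_b)$ and $g(x)=\Phi(Qx)$. We have
$|\cos\pi u|\le e^{-u^2/2}$ for $|u|\le3/4$, and each row $Q_b$ has norm
at most $2$. Therefore
\[
\Ex\sin^2\big(\pi(Qx)_b\big)\ge\tfrac12\Big(1-\prod_a|\cos\pi Q_{ba}|\Big)
\ge\tfrac12\big(1-e^{-\|Q_b\|^2/2}\big)\ge\tfrac1{10}\|Q_b\|^2,
\]
so $\Ex g\ge\sigma^2/10$. Also $\|\nabla\Phi\|^2\le4\pi^2\Phi$, and the
Hessian of $\Phi$ has norm at most $2\pi^2$. Taylor's formula gives
\[
\sum_a\big(g(x)-g(x^a)\big)^2\le2\|Q^T\nabla\Phi(Qx)\|^2+2\pi^4\sum_a\|Qe_a\|^4
\le800\,(g(x)+\sigma^2).
\]
Thus (\ref{conc}) applies to $h=\sqrt{g+\sigma^2}$ with $v=800$. In
particular $\Ex h\ge\sqrt{\Ex h^2}-\sqrt{200}\ge1.04\,\sigma-15$. If $Qx$
is integral then $h=\sigma$, and so $P\le Ce^{-c\sigma^2}$.

Next put $\Sigma=QQ^T+\varepsilon\,\mathrm{Id}$ with $\varepsilon>0$,
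$\mu=\Ex Qx$, and $f(z)=(z-\mu)^T\Sigma^{-1}(z-\mu)$. Hoeffding's lemma
gives $\Ex e^{u\cdot(Qx-\mu)}\le e^{u^T\Sigma u/8}$. Choosing
$u=4\Sigma^{-1}(z-\mu)$, we get $\Pb(Qx=z)\le e^{-2f(z)}$. Odlyzko's bound
gives $\Pb(Qx=z)\le2^{-\rho}$. Taking the geometric mean,
\[
P\le2^{-\rho/2}\sum_{z\text{ integral}}e^{-f(z)} .
\]
By the Cholesky decomposition,
$f(z)=\sum_b(z_b-\ell_b)^2/\delta_b$, where $\ell_b$ depends only on
$z_1,\dots,z_{b-1}$ and $0<\delta_b\le\Sigma_{bb}$. Poisson summation
shows that
\[
\sum_{k\in\mathbb Z}e^{-(k-\ell)^2/\delta}\le\sum_{k\in\mathbb Z}e^{-k^2/\delta}
\le1+\sum_{k\ne0}\frac{\delta}{k^2}\le e^{4\delta}.
\]
Summing over the coordinates of $z$ from the last to the first and letting
$\varepsilon\to0$, we obtain $P\le2^{-\rho/2}e^{4\sigma^2}$. Use this
bound if $\sigma^2\le\rho/20$, and the first bound otherwise.
\end{proof}

Fix $0<p\le1/2$; none of the constants below depends on it. For an
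orthogonal $t\times t$ matrix $O$, let $N_{ba}$ be the sign of $O_{ba}$ if
$|O_{ba}|>3/4$, and $0$ otherwise. Each row and column of $N$ has at most
one nonzero entry. Hence $Q=O-N$, its submatrices and their transposes
satisfy the hypotheses of Lemma \ref{int}. Writing $Q_R$ for the rows of
$Q$ indexed by $R$, define
\begin{equation}
\kappa(O)=\min_{I\subseteq[t]}\big(p|I|+\rank Q_{[t]\setminus I}\big).
\end{equation}

\begin{lem}\label{rigid}
Let $y\in\{0,1\}^t$ have independent entries of mean $q$, where
$p\le q\le1/2$. Then $\Pb(O^Ty\text{ is integral})\le Ce^{-c\kappa(O)}$.
\end{lem}

\begin{proof}
Let $R\subseteq[t]$ contain each index independently with probability
$2q$. We may take $y$ uniform on $R$ and zero elsewhere. Since $N^Ty$ is
integral, Lemma \ref{int} bounds the probability by
$C\,\Ex e^{-c\rank Q_R}$.

By the definition of $\kappa=\kappa(O)$, at least $\kappa/(2p)$ rows of
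$Q$ lie outside any subspace of dimension at most $\kappa/2$. Repeatedly
choose an untested row outside the span of the rows already found to be in
$R$, and test whether it is in $R$. This can continue until that span has
dimension above $\kappa/2$, or $n_0=\lfloor\kappa/(2p)\rfloor$ tests have
been made. Each test raises the dimension with probability $2q\ge2p$. Thus
$\rank Q_R$ stochastically dominates
$\min\{\kappa/2,\mathrm{Bin}(n_0,2p)\}$, and
\[
\Ex e^{-c\rank Q_R}\le e^{-c\kappa/2}+e^{-2pn_0(1-e^{-c})}.
\]
The claim follows because $2pn_0\ge\kappa-1$.
\end{proof}

The next lemma is a H\"older inequality of the type studied by Finner
\cite{Fin}.

\begin{lem}\label{kernel}
Let $U\subseteq\mathbb R^r$ be spanned by integer vectors. Suppose that
the orthogonal projection onto $U$ has diagonal entries $\tau_a>0$. Then,
for all $u_1,\dots,u_r\ge0$,
\[
\sum_{v\in\{0,\pm1\}^r\cap U^\perp}\ \prod_{a:\,v_a\ne0}u_a
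\le\exp\Big(\sum_au_a^2/\tau_a\Big).
\]
\end{lem}

\begin{proof}
Let the columns of an integer matrix $V$, with rows $V_a$, form a basis of
$U$. Let $\eta$ be a vector of $\dim U$ independent uniform angles, and
put $f_a=\exp(2u_a\cos(\eta\cdot V_a))$. The function $e^{2u\cos\theta}$
has nonnegative Fourier coefficients, at least $1$ at frequency $0$ and at
least $u$ at frequencies $\pm1$. So the left side is at most
$\Ex\prod_af_a$.

For $|I|=\dim U$ put $\lambda_I=\det(V_I)^2/\det(V^TV)$. The Cauchy--Binet
formula gives $\sum_I\lambda_I=1$ and $\sum_{I\ni a}\lambda_I=\tau_a$. If
$\lambda_I>0$, the angles $\eta\cdot V_a$, $a\in I$, are independent and
uniform modulo $2\pi$. By H\"older's inequality,
\[
\Ex\prod_af_a=\Ex\prod_I\Big(\prod_{a\in I}f_a^{1/\tau_a}\Big)^{\lambda_I}
\le\prod_a\big(\Ex f_a^{1/\tau_a}\big)^{\tau_a}.
\]
Finally, $\Ex e^{2u\cos\theta}=\sum_ku^{2k}/k!^2\le e^{u^2}$ for uniform
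$\theta$.
\end{proof}

We now count matrices. Give each column index $j$ a number $q_j$ with
\begin{equation}\label{flat}
p\le q_j\le\min\{2p,1/2\},
\end{equation}
and put $\beta_j(0)=\sqrt{1-q_j}$ and $\beta_j(1)=\sqrt{q_j}$. For a $0/1$
matrix $X$ let $\beta(X)=\prod_{a,j}\beta_j(X_{aj})$. We use the same
notation for its rows, columns and submatrices. In each case $\beta^2$ is
a probability distribution. The \emph{mass} of a set of pairs $(X,Y)$ is
the sum of $\beta(X)\beta(Y)$ over the set. For $0/1$ matrices of the same
size, write $X\sim Y$ if $X^TX=Y^TY$. Corresponding columns then have the
same \emph{weight}, that is, the same number of ones.

We first expose one column at a time, as is done in counting Hadamard
matrices \cite{FJZ}. The bookkeeping is related to the potential arguments
of online least squares \cite{APS}.

\begin{lem}\label{coarse}
For $r\ge1$, the pairs $X\sim Y$ with $r$ rows and $k$ columns have mass
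at most $k!\,2^k(8r^2)^r\exp(15prk+64pr^2)$.
\end{lem}

\begin{proof}
At the cost of a factor $k!$, we count only pairs whose columns $x_j,y_j$
have nondecreasing weights in a fixed order, which we call $1,\dots,k$.

At step $j$, let $\Pi$ be the orthogonal projection onto
$U=\mathrm{span}(\one,x_1,\dots,x_{j-1})$, and let
$\tau_a=\Pi_{aa}\ge1/r$. Call a row index $a$ a \emph{mistake} of
$x\in\{0,1\}^r$ if the $a$th entry of $x-\Pi x$ has absolute value at
least $1/2$. For $x$ of weight $w$, set
\[
\omega_a(w)=\min\Big\{1,\sqrt{\frac{\tau_aw}{16pr}}\Big\},\qquad
\Omega_j(x)=\prod_{\text{mistakes }a\text{ of }x}\omega_a(w).
\]
Define $\Omega'_j(y)$ in the same way from $y_1,\dots,y_{j-1}$. We claim
that, for fixed earlier columns,
\begin{equation}\label{step}
\sum_{x_j,y_j}\beta(x_j)\beta(y_j)\,\Omega_j(x_j)\,\Omega_j'(y_j)\le2e^{15pr}.
\end{equation}
The sum is over columns such that the inner products of $x_j$ with
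$\one,x_1,\dots,x_{j-1}$ equal those of $y_j$ with
$\one,y_1,\dots,y_{j-1}$.

Group the terms by this list of inner products. By the Cauchy--Schwarz
inequality and symmetry, it suffices to prove the same bound for
\[
\sum_{x,x':\ x-x'\in U^\perp}\beta(x)\beta(x')\,\Omega_j(x)\,\Omega_j(x').
\]
Here $x$ and $x'$ have a common weight $w$, and $\Pi x=\Pi x'$. Every
index at which they differ is therefore a mistake of at least one of them.
So $\Omega_j(x)\Omega_j(x')\le\prod_{a:\,v_a\ne0}\omega_a(w)$, where
$v=x-x'$. Fix $w$, insert a factor $e$ for each one in $x$ and in $x'$,
compensate by $e^{-2w}$, and then drop the requirement that the weights
equal $w$. An index with $v_a=0$ contributes $1-q_j+e^2q_j\le1+2e^2p$. By
Lemma \ref{kernel}, the terms of weight $w$ sum to at most
\begin{align*}
&e^{-2w}(1+2e^2p)^r\sum_{v\in\{0,\pm1\}^r\cap U^\perp}\ \prod_{a:\,v_a\ne0}e\sqrt{2p}\,\omega_a(w)\\
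&\qquad\le\exp\big(-2w+2e^2pr+e^2w/8\big)\le e^{15pr-w}.
\end{align*}
Summing over $w$ proves (\ref{step}).

It remains to remove the factors $\Omega_j$ and $\Omega'_j$. A column $x$
of weight $w$ with $z=x-\Pi x\ne0$ changes $\Pi$ to $\Pi+zz^T/\|z\|^2$,
and $\|z\|^2\le w$. A mistake at $a$ thus raises $\tau_a$ by at least
$1/(4w)$. The weights are nondecreasing, so $\tau_aw\ge l/4$ once row $a$
has had $l\ge1$ mistakes. At its next mistake,
$\omega_a(w)^{-2}\le\max\{1,64pr/l\}$. At its first mistake,
$\omega_a(w)^{-2}\le8r^2$. Since
$\prod_{l\ge1}\max\{1,u/l\}=\max_{l\ge0}u^l/l!\le e^u$, we get
\[
\prod_j\Omega_j(x_j)^{-2}\le\big(8r^2e^{64pr}\big)^r,
\]
and the same holds for $Y$. Combine this with (\ref{step}), applied for
$j=k,k-1,\dots,1$.
\end{proof}

For a matrix $X$ with $t$ rows, let $d(X)$ be the codimension in
$\mathbb R^t$ of the span of $\one$ and the columns of $X$.

\begin{prop}\label{count}
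There are absolute constants $0<c_0\le1/2$ and $C_0$ such that, under
(\ref{flat}) and for integers $1\le t\le c_0s$,
\[
\sum_{\substack{X,Y\in\{0,1\}^{t\times s}\\X\sim Y}}
\beta(X)\beta(Y)\,e^{ps\,d(X)/4}\le s^{C_0s}.
\]
\end{prop}

\begin{proof}
For each pair, choose a set $B$ of fewer than $t$ columns of $X$ which,
together with $\one$, span a space $U$ containing all its columns. There
are at most $2^s$ possible sets $B$, and we fix one. Let $X^B\sim Y^B$ be
the submatrices on these columns. Their Gram matrices remain equal when
$\one$ is adjoined to both. We can therefore choose an orthogonal matrix
$O$, depending only on $(X^B,Y^B)$, with $O\one=\one$ and $OX^B=Y^B$.

Linear relations among vectors are determined by their Gram matrix. Hence
each further pair of columns satisfies $x_j\in U$ and $y_j=Ox_j$. In
particular $\beta(x_j)\beta(y_j)=\beta(x_j)^2=\beta(y_j)^2$, and $O^Ty_j$
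is integral. Put $d=t-\dim U=d(X)$. By Odlyzko's bound and Lemma
\ref{rigid}, the possible pairs $(x_j,y_j)$ have mass at most
\[
\min\{e^{-pd},Ce^{-c\kappa(O)}\}\le Ce^{-pd/2-c\kappa(O)/2},
\]
where we take $C\ge1$. There are at least $s/2$ further columns. They
cancel the factor $e^{psd/4}$, and the contribution of $B$ is at most
\begin{equation}\label{sumK}
C^s\sum_{K=1}^{t+1}W_K\,e^{-c(K-1)s/4},
\end{equation}
where $W_K$ is the mass of the pairs $X^B\sim Y^B$ with $\kappa(O)\le K$.

To bound $W_K$, choose $I$ with $p|I|\le K$ and
$\rank Q_{[t]\setminus I}\le K$. The rows of $Q$ corresponding to zero
rows of $N$ are orthonormal, so at most $K$ of them lie outside $I$. Add
them to $I$. Now $r=|I|$ satisfies $pr\le2K$, and
\begin{equation}\label{match}
(Y^B)_b=\varepsilon_b\,(X^B)_{\pi(b)}+D_b\qquad(b\notin I).
\end{equation}
Here subscripts denote rows, $\pi$ is injective, $\varepsilon_b=\pm1$, and
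$D=Q_{[t]\setminus I}X^B$ has rank at most $K$ and entries in
$\{-1,0,1,2\}$. There are at most $(2t+1)^t$ choices of
$(I,\pi,\varepsilon)$. A matrix of rank $\rho$ is determined by the
positions and entries of $\rho$ rows and $\rho$ columns that meet in an
invertible block. This leaves at most $4^t16^{Kt}$ choices of $D$.

Fix these data and the rows occurring in (\ref{match}). The other $r$ rows
of $X^B$ and the other $r$ rows of $Y^B$ have Gram matrices with a
prescribed difference $G_0$. Let $\nu(G)$ be the sum of $\beta$ over
$r$-row matrices with Gram matrix $G$. The mass of these other rows is
$\sum_G\nu(G)\nu(G+G_0)\le\sum_G\nu(G)^2$. By Lemma \ref{coarse}, this is
at most $(16t^3)^te^{158Kt}$, a bound that is trivial if $r=0$. We then
sum over the rows in (\ref{match}). Each matched pair has mass at most $1$
by the Cauchy--Schwarz inequality, since either row determines the other.
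Altogether,
\[
W_K\le(192\,t^4)^t\,e^{161Kt}.
\]
If $c_0\le c/644$, then (\ref{sumK}) is at most
$C^s(t+1)(192\,t^4)^te^{161t}$. Since $s\ge2$ and $t\le s$, the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $A\subseteq[m]$ and unit vectors $\xi=(\xi_j)_{j\in A}$, put
\[
F_A(\xi)=\sum_{x\in\{0,1\}^A}e^{i\varphi_A(x)}\prod_{j\in A}\xi_j(x_j),
\qquad\varphi_A(x)=\sum_{j,k\in A,\ j\le k}\varphi_{jk}x_jx_k .
\]
Let $M(A)=\max_\xi|F_A(\xi)|^2$, with $M(\emptyset)=1$. Set
$\Lambda=L\log m$, where $L\ge12$ is a large absolute constant. Choose $A$
to maximize $M(A)(|A|+1)^{-\Lambda}$. If $M(A)\le m^\Lambda$, then
$M([m])\le m^{\Lambda}(m+1)^\Lambda\le m^{3\Lambda}$, which by
(\ref{defM}) is the required bound. It remains to show that
$M(A)>m^\Lambda$ is unlikely.

\emph{Step 1: the optimal vectors stay away from $\ket0$ and $\ket1$.}
Suppose that $M(A)>m^\Lambda$. Let $n=|A|\ge1$, let $\xi$ attain $M(A)$,
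and put $q(\xi_j)=\min\{|\xi_j(0)|^2,|\xi_j(1)|^2\}$. For $j\in A$ write
$F_A(\xi)=\xi_j(0)g_0+\xi_j(1)g_1$. Phases that are linear in $x$ can be
absorbed into the other unit vectors, so
$|g_0|^2,|g_1|^2\le M(A\setminus\{j\})$. Optimality of $\xi_j$ gives
$|g_b|^2=|\xi_j(b)|^2M(A)$ for $b=0,1$. By the choice of $A$,
\[
1-q(\xi_j)\le\frac{M(A\setminus\{j\})}{M(A)}\le\Big(\frac n{n+1}\Big)^\Lambda
\le e^{-\Lambda/(2n)}.
\]
Since $1-q\ge e^{-2q}$ for $0\le q\le1/2$, we get
$q(\xi_j)\ge\Lambda/(4n)$ and $n\ge\Lambda/2$.

Fix a $1/(4m)$-net $\mathcal N$ of the unit sphere of $\mathbb C^2$ with
at most $(9m)^4$ points. Move each $\xi_j$ to a nearest point of
$\mathcal N$. This changes $\sqrt{q(\xi_j)}$ by at most $1/(4m)$. By
multilinearity, it changes $F_A(\xi)$ by at most $\sqrt{M(A)}/4$. We
obtain a pair $(A,\xi)$ with
\begin{equation}\label{adm}
n=|A|\ge\Lambda/2,\qquad\xi\in\mathcal N^A,\qquad
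q(\xi_j)\ge p_0:=\frac{\Lambda}{8n}\quad(j\in A),
\end{equation}
for which
\begin{equation}\label{bad}
|F_A(\xi)|^2\ge\tfrac12\max\{M(A),m^\Lambda\}.
\end{equation}
For each $n$, at most $(m(9m)^4)^n\le m^{18n}$ pairs satisfy (\ref{adm}).
We now fix one such pair, not depending on $\varphi$, and bound the
probability of (\ref{bad}).

\emph{Step 2: choice of a block.}
Divide $A$ into the classes $\{j:2^lp_0\le q(\xi_j)<2^{l+1}p_0\}$,
$l\ge0$. At most $\log_2m\le2\log m$ classes are nonempty, and
$\sum_l2^{-l/2}<4$. Hence some class $S$, with index $l$, has size
$s\ge n\big(2^{-l/2}/8+1/(4\log m)\big)$. With $p=2^lp_0$, this gives
\begin{equation}\label{block}
s\ge\frac n{4\log m}\ge\frac L8,\qquad ps^2\ge\frac{\Lambda n}{512}.
\end{equation}
Put $T=A\setminus S$ and $t=\lfloor c_0s\rfloor$. For $L\ge32/c_0$ we have
$t-1\ge c_0s/2$.

\emph{Step 3: the conditional moment.}
Condition on the phases inside $T$. This fixes the number
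$M_*=\max\{M(T),m^\Lambda\}$ and the function
\[
G(\eta)=\sum_{z\in\{0,1\}^T}e^{i\varphi_T(z)+i\eta\cdot z}\prod_{j\in T}\xi_j(z_j).
\]
We have $|G|^2\le M_*$ everywhere, and $|G|^2$ has mean $1$ over uniform
angles $\eta$. With $\Theta=(\varphi_{jk})_{j\in T,\,k\in S}$,
\[
F_A(\xi)=\sum_{x\in\{0,1\}^S}e^{i\varphi_S(x)}G(\Theta x)\prod_{j\in S}\xi_j(x_j).
\]
Expand $|F_A(\xi)|^{2t}$ as a sum over $X,Y\in\{0,1\}^{t\times S}$, whose
rows $X_a,Y_a$ are the summation variables of the $2t$ factors. Averaging
over the phases inside $S$ removes all terms except those with $X\sim Y$.

For linearly independent rows $X_a$, the vectors $\Theta X_a$ are
independent and uniform modulo $2\pi$. Bounding the factors of the other
rows by $M_*$ gives $\Ex\prod_a|G(\Theta X_a)|^2\le M_*^{t-\rank X}$. The
same holds for $Y$, which has the same rank. Write
$\xi(X)=\prod_{a,j}\xi_j(X_{aj})$. The Cauchy--Schwarz inequality and
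$M_*\ge m^\Lambda$ now give
\[
\Ex\frac{|F_A(\xi)|^{2t}}{M_*^t}\le\sum_{X\sim Y}|\xi(X)\xi(Y)|\,m^{-\Lambda\rank X}.
\]
Let $\gamma=\min\{\Lambda\log m,\ ps/4\}$. Since $\rank X\ge t-1-d(X)$,
\[
m^{-\Lambda\rank X}\le e^{-\gamma\rank X}\le e^{-\gamma(t-1)}e^{ps\,d(X)/4}.
\]
Exchanging $0$ and $1$ in the same column of $X$ and $Y$ preserves both
the relation $X\sim Y$ and $d(X)$. We can therefore apply Proposition
\ref{count} with $q_j=q(\xi_j)$, and obtain
\[
\Ex\frac{|F_A(\xi)|^{2t}}{M_*^t}\le s^{C_0s}e^{-\gamma c_0s/2}.
\]

\emph{Step 4: the union bound.}
Taking $\xi_j=(1,0)$ on $S$ shows that $M(T)\le M(A)$. So (\ref{bad})
implies $|F_A(\xi)|^2\ge M_*/2$. By (\ref{block}),
$\gamma s\ge\Lambda n/2048$. Markov's inequality bounds the probability of
(\ref{bad}) by
\[
2^ts^{C_0s}e^{-c_0\Lambda n/4096}\le m^{(C_0+1-c_0L/4096)n}\le m^{-19n},
\]
provided $L$ is large enough. Summing over all pairs in (\ref{adm}), the
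failure probability is at most
$\sum_{n\ge\Lambda/2}m^{-n}\le2m^{-\Lambda/2}\le e^{-\log^2m}$.
\end{proof}

\section{Examples of controlled phase entanglers for multi-qubit systems}\label{ex}

We begin with three qubits. Without its one-qubit phases, the gate
(\ref{gate}) is
\begin{equation}
\mathcal Z(\varphi)=\mathrm{Diag}\big(1,1,1,e^{i\varphi_{23}},1,e^{i\varphi_{13}},
e^{i\varphi_{12}},e^{i(\varphi_{12}+\varphi_{13}+\varphi_{23})}\big).
\end{equation}
Setting all three phases to $\pi$ gives the triangle graph state discussed
in \cite{Hey}.

For large $m$, restricting the phases to $\{0,\pi\}$ changes the typical
entanglement. Ascoli et al.\ \cite{Asc} proved that, with probability
tending to one, local complementations turn a uniformly random graph into
one with at least $0.9\sqrt m$ pairwise nonadjacent vertices. Local
complementations act on graph states by local unitaries \cite{Hein}, so
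(\ref{up2}) gives $m-E_g\ge0.9\sqrt m$. For uniform phases, (\ref{up1})
and Theorem \ref{thm} give instead
\begin{equation}\label{two}
\log_2(m/e)\le m-E_g\le C\log^2m .
\end{equation}
The number of gates is also close to optimal. By Tur\'an's theorem, a
graph with $g$ edges has at least $m^2/(m+2g)$ pairwise nonadjacent
vertices. By (\ref{up2}), a weighted graph state satisfying (\ref{two})
needs $\Omega(m^2/\log^2m)$ two-qubit controlled phase gates.

Next we consider a physical implementation. The two-spin Hamiltonian used
in \cite{Hey} extends to
\begin{equation}
H=\frac12\Big(\sum_j\omega_j\sigma_z^j+\sum_{j<k}J_{jk}\sigma_z^j\sigma_z^k\Big),
\end{equation}
with arbitrary frequencies $\omega_j$. Up to a global phase, its evolution
$e^{-iHt}$ for a time $t$ is the gate (\ref{gate}) with
$\varphi_{jk}=-2J_{jk}t$ for $j<k$. If the couplings are independent and
uniform in $[-J,J]$, then Theorem \ref{thm} applies at the time
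$t=\pi/(2J)$, which does not depend on $m$.

The couplings need not be random. Suppose that they are linearly
independent over $\mathbb Q$, as are the square roots of distinct primes.
By the Kronecker--Weyl theorem, the curve $(-2J_{jk}t)_{j<k}$ is
equidistributed modulo $2\pi$. The phases for which $E_g>m-(C+1)\log^2m$
form an open set of measure at least $1-e^{-\log^2m}$. Hence
$e^{-iHt}\ket+^{\otimes m}$ satisfies this inequality on a set of times of
lower density at least $1-e^{-\log^2m}$.

The argument of Gross, Flammia and Eisert \cite{GFE} now applies to these
states. Suppose that all qubits of a state satisfying (\ref{two}) are
measured in adaptively chosen one-qubit bases. Each string of outcomes has
probability at most $2^{-m}m^{O(\log m)}$. Replacing the outcomes by fair
coin flips thus lowers the probability of any event by a factor of at most
$m^{O(\log m)}$. If such measurements, with polynomial-time classical
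control, find an efficiently verifiable solution to a problem with
probability at least $1/2$, then a classical randomized algorithm finds
one in time $m^{O(\log m)}$.

We have shown that generic two-qubit controlled phases bring the geometric
entanglement within $O(\log^2m)$ of its maximum. The proof gives no
explicit choice of phases, and it leaves a factor $\log m$ between the two
sides of (\ref{two}). It remains open whether the typical deficit is of
order $\log m$, and whether a polylogarithmic bound holds for phases from
a fixed finite set, such as the multiples of $\pi/2$.

\end{document}
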